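# Barrier-independent stability of spinor persistent currents in a Josephson necklace

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of two-component superflow on a ring with $n$ Josephson junctions has so far been inferred from finite-time simulations with particular barriers. We prove a criterion for the coupled Gross–Pitaevskii equations that holds for barriers of every height and shape. Let $L$ be the larger of the two winding numbers in modulus. For $n>4L$, an explicit inequality on the interactions guarantees a stable current, and a sufficiently slow barrier ramp never produces a phase slip. For $n>3\sqrt2\,L$ the inequality is optimal. If both components circulate, it is then exactly the stability condition of the ring without barriers. Both constants, $4$ and $3\sqrt2$, are sharp. For tall Gaussian barriers, no interspecies interaction gives energetic stability with fewer than $4L$ junctions. We also obtain a barrier-independent Rabi coupling that protects co-rotating currents.

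---

*Introduction.* A superfluid ring interrupted by Josephson junctions is a basic circuit of atomtronics [1]. Pezzè *et al.* showed that a necklace of $n$ equal junctions supports larger winding numbers $L$ as $n$ grows [2]. Theory has explained this within particular models. Discrete arrays and Kuramoto-type phase equations give the rule $n>4L$ [3,4], but they presuppose tunnel junctions. For square barriers, Nesti and Pezzè found a critical circulation that grows roughly linearly with $n$, with a barrier-dependent slope [5]. The related problem of Bloch waves has been treated for sinusoidal and Kronig–Penney lattices and in the hydrodynamic approximation [6].

A second component adds a spin mode through which the current can decay [7]. On a clean ring, meaning one without barriers, the resulting stability condition is known [8]. Chatterjee *et al.* recently placed such a mixture in a necklace [9]. In simulations lasting 0.5 s with Gaussian barriers, they found that interspecies repulsion raises the critical barrier height and lowers the number of junctions needed. This leaves open whether a fixed number of junctions protects a current against all barriers and for all times, and which interactions are required.

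This Letter answers both questions within one-dimensional mean-field theory, without tight-binding or local-density approximations. To our knowledge the criterion is new even for one component. The proofs are given in the Supplemental Material below.

*Theoretical model.* In the units of Ref. [9], the components $j=1,2$ obey

$$
i\partial_\tau\psi_j=H_j\psi_j+\Omega\psi_{3-j},\qquad H_j=-\partial_\phi^2+V_j(\phi)+\sum_kG_{jk}\rho_k, \tag{1}
$$

where $\rho_j=|\psi_j|^2$. An *$n$-necklace* is any pair of bounded real potentials $V_j$ of period $a=2\pi/n$. Until Rabi coupling is discussed we set $\Omega=0$. The atom numbers $N_j=2\pi\bar\rho_j>0$ and the energy

$$
E=\int_0^{2\pi}\Big[\sum_j\big(|\partial_\phi\psi_j|^2+V_j\rho_j\big)+\frac12\sum_{jk}G_{jk}\rho_j\rho_k\Big]d\phi \tag{2}
$$

are then conserved. We write $\gamma_{jk}=2G_{jk}\sqrt{\bar\rho_j\bar\rho_k}$ and $g_{12}=G_{12}/\sqrt{G_{11}G_{22}}$.

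A *current state* is a stationary solution, $H_j\psi_j=\mu_j\psi_j$, with positive densities of period $a$ and winding numbers $(L_1,L_2)$. We put $L=\max_j|L_j|\ge1$. Component $j$ carries the current $\rho_j\partial_\phi\arg\psi_j=L_j\rho_j^s$, where $\rho^s_j=2\pi/\int\rho_j^{-1}d\phi$ is Leggett's superfluid density [10].

The state is *stable* if the second variation of $E$ at fixed atom numbers is positive, apart from constant phase rotations. This excludes both Landau and dynamical instabilities. The state is a *saddle* if the second variation takes a negative value. Perturbations need not share the symmetry of the necklace.

*Effect of inter-component interaction at arbitrary barrier height.* For real $\ell\ge1$ and $n>4\ell$, define

$$
\Gamma_n(\ell)=(4\ell^2-1)\,K\!\left(\frac{n^2-4}{4\ell^2-1}\right),\qquad K(c)=\left[1+\frac{2(9-2c)_+^2}{27(c-4)}\right]^2, \tag{3}
$$

where $x_+=\max(x,0)$. Set $\Gamma_n(0)=0$ and $\Gamma_j=\Gamma_n(|L_j|)$. For integer $\ell$, the factor $K$ equals $1$ exactly when $n>3\sqrt2\,\ell$. Our criterion is that the matrix $\gamma-\mathrm{diag}(\Gamma_1,\Gamma_2)$ be positive definite:

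$$
\boxed{\;\gamma_{11}>\Gamma_1,\qquad\gamma_{22}>\Gamma_2,\qquad g_{12}^2<\Big(1-\frac{\Gamma_1}{\gamma_{11}}\Big)\Big(1-\frac{\Gamma_2}{\gamma_{22}}\Big)\;} \tag{4}
$$

**Theorem 1.** *Let $n>4L$ and assume (4). The following hold for every $n$-necklace.*

*(a) The current state exists, is unique up to constant phases, and is stable.*

*(b) Choose $\delta\in(0,1)$ so small that the hypotheses still hold when both $L_j$ are multiplied by $(1+\delta)/(1-\delta)$. Let an initial state $\tilde\psi$ have the same $N_j$ and $L_j$ as the current state $\psi$, with $\max_\phi|\tilde\rho_j/\rho_j-1|<\delta$ and*

$$
E[\tilde\psi]-E[\psi]<\frac{\delta^3}{\pi(1+\delta)^2}\min_j\rho^s_j . \tag{5}
$$

*Then $|\tilde\rho_j/\rho_j-1|<\delta$ at all times, so no phase slip occurs.*

*(c) Start from the uniform state $\sqrt{\bar\rho_j}\,e^{iL_j\phi}$, raise the potentials linearly over a time $T$, and then hold them fixed. For all sufficiently large $T$, no phase slip occurs during or after the ramp.*

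On a clean ring the stability condition is positivity of $\gamma-\mathrm{diag}(4L_j^2-1)$ [8]. Hence, **when $n>3\sqrt2\,L$ and both components circulate, a current that is stable without barriers is stable with any barriers.**

To see why, use the condensate phase as the coordinate along the ring. The kinetic energy of fluctuations then becomes exactly that of a clean ring, and the barriers survive only as a periodic weight on the interaction. This weight has mean at least one. A fluctuation can avoid the regions of large weight only by varying on the scale $2\pi/n$, which costs too much kinetic energy when $n>3\sqrt2\,L$.

The sodium parameters of Ref. [9] are $N_j=10^4$, $R=25\,\mu$m, $a_s=2.5$ nm and $\omega_\rho=2\pi\times42$ Hz. They give $\gamma_{11}=\gamma_{22}\simeq76$, and Eq. (4) guarantees stability at every barrier height and width in the following ranges.

| $(L_1,L_2)$ | Junctions | Interspecies interaction |
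|---|---|---|
| $(1,0)$ | $n\ge5$ | $\lvert g_{12}\rvert<0.98$ |
| $(1,\pm1)$ | $n\ge5$ | $\lvert g_{12}\rvert<0.96$ |
| $(2,0)$ | $n\ge9$ | $\lvert g_{12}\rvert<0.89$ |
| $(3,0)$ | $n\ge13$ | $\lvert g_{12}\rvert<0.73$ |
| $(4,0)$ | $n\ge17$ | $\lvert g_{12}\rvert<0.41$ |

Equation (4) also covers unequal populations and $G_{11}\ne G_{22}$. It does not depend on the signs of the $L_j$, and for $(L_1,0)$ the allowed range of $g_{12}$ widens with $N_1$. Both features agree with the trends reported in Ref. [9].

*Critical number of junctions.* The next result shows how far Theorem 1 is optimal.

**Theorem 2.**

*(a) Let $n>3\sqrt2\,L$. If $\gamma-\mathrm{diag}(\Gamma_1,\Gamma_2)$ has a negative eigenvalue, some $n$-necklace has a current state that is a saddle.*

*(b) Let $4L<n<3\sqrt2\,L$. There are interactions for which the clean ring is stable, while a weak necklace with $V_1=V_2$ makes the current state a saddle.*

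*(c) Let $n\le4L$. For any interactions and populations, some $n$-necklace has a current state that is a saddle.*

*(d) Let $n<4L$ and $V_1=V_2=V_0b(\phi)$, where $b$ is smooth, has period $a$, and has one nondegenerate global minimum per period. For any fixed interactions and populations, every current state is a saddle once $V_0$ is large enough.*

The necklaces in (a) and (c) may depend on the species. Part (d) includes the periodic Gaussian necklace of Ref. [9].

Suppose (4) holds at $n=4L+1$. The least number of junctions giving a stable current state is then at most $4L+1$ at every height. For tall Gaussian barriers it is either $4L$ or $4L+1$. Any reduction below $4L$ through $g_{12}$ is therefore an effect of finite barrier height.

The window $4L<n<3\sqrt2\,L$ contains no integer when $L\le4$. For these windings, Theorems 1 and 2 settle barrier-independent stability for every $n$, apart from the boundary of (4). The first case inside the window is $L=5$, $n=21$, where $K\simeq1.011$.

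*Effect of Manakov symmetry and Rabi coupling.* Equation (4) excludes the Manakov point $G_{11}=G_{22}=G_{12}$, near which Ref. [9] observed especially long-lived currents.

**Theorem 3.** *Let $V_1=V_2$ and $G_{11}=G_{22}$.*

*(a) If $\Omega=0$, $G_{12}=G_{11}$ and $N_1<2N_2$, every current state $(L_1,0)$ is a saddle, for every $n$ and every barrier.*

*(b) Let $L_1=L_2=L$, $N_1=N_2$ and $n>4L$. Assume $\gamma_{11}+\gamma_{12}>\Gamma_n(L)$ and $\gamma_{11}\ge\gamma_{12}$. The locked current state $\psi_2=-\mathrm{sgn}(\Omega)\psi_1$ exists and is stable at fixed $N_1+N_2$, for every barrier, if*

$$
2|\Omega|>L^2\Big[1-\frac{\gamma_{11}-\gamma_{12}}{\Gamma_n(L)}\Big]_+ . \tag{6}
$$

*At the Manakov point the threshold $2|\Omega|=L^2$ is optimal.*

Thus a balanced $(1,0)$ current exactly at the Manakov point has no energetic protection, however long it survives a conservative simulation. A co-rotating current at the same point can be protected by Rabi coupling.

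*Conclusion and future scope.* With more than $4L$ junctions, the single condition (4) protects a spinor current against barriers of any height and shape. With more than $3\sqrt2\,L$ junctions, that condition is optimal.

These results concern identical junctions in one dimension at zero temperature. The energy margin (5) decreases with $\rho_j^s$, and the required ramp time depends on the barriers, so fast ramps and thermal activation need separate treatment. We have not determined the exact threshold inside the window $4L<n<3\sqrt2\,L$, the Gaussian case $n=4L$, or the decay rates of saddles.

---

# Supplemental Material

Section S1 maps the necklace onto a clean ring, and Sec. S2 proves the inequality behind the criterion. Theorem 1 is proved in Secs. S3–S4, Theorem 2 in Secs. S5–S6, and Theorem 3 in Sec. S7. We use the standard well-posedness of Eq. (1) in $H^1$, which makes the wave functions jointly continuous in $\phi$ and $\tau$. The scalar product in $L^2(d\phi)$ is written $(\cdot,\cdot)$.

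## S1. Mapping onto a clean ring

Let $\psi$ be a current state, and let $H_j$ be evaluated at its densities. Expanding the quartic term of (2) gives, for any $\tilde\psi$ with the same atom numbers,

$$
E[\tilde\psi]-E[\psi]=\sum_j\big(\tilde\psi_j,(H_j-\mu_j)\tilde\psi_j\big)+\frac12\sum_{jk}G_{jk}\int(\tilde\rho_j-\rho_j)(\tilde\rho_k-\rho_k)\,d\phi. \tag{S1}
$$

Fix one component and drop its index. We use the classical Liouville change of variable

$$
s(\phi)=\int_0^\phi\frac{\rho^s}{\rho}\,d\phi .
$$

It satisfies $s(\phi+a)=s(\phi)+a$, and $\psi=\sqrt\rho\,e^{iLs}$ up to a constant phase. Primes and averages $\langle\cdot\rangle$ refer to $s\in[0,2\pi]$, with each component using its own $s$. We write $\operatorname{Var}u=\langle|u-\langle u\rangle|^2\rangle$.

The stationary equation gives $(H-\mu)\sqrt\rho=-(L\rho^s/\rho)^2\sqrt\rho$. Integration by parts then yields

$$
\big(\sqrt\rho\,\zeta,(H-\mu)\sqrt\rho\,\zeta\big)=2\pi\rho^s\big\langle|\zeta'|^2-L^2|\zeta|^2\big\rangle. \tag{S2}
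$$

The function $r=d\phi/ds=\rho/\rho^s$ has $\langle r\rangle=1$ and $\langle r^2\rangle=\bar\rho/\rho^s$. Hence

$$
\frac1{\bar\rho}\int\rho^2u^2d\phi=2\pi\rho^s\langle wu^2\rangle,\qquad w=\frac{r^3}{\langle r\rangle\langle r^2\rangle}. \tag{S3}
$$

Write a perturbation as $\eta_j=\psi_j(u_j+iv_j)$, with $u_j,v_j$ real. It conserves atom numbers to first order when $\int\rho_ju_j\,d\phi=0$. By (S1) and (S2), the second variation is

$$
Q=\sum_j\big(\eta_j,(H_j-\mu_j)\eta_j\big)+2\sum_{jk}G_{jk}\int\rho_j\rho_ku_ju_k\,d\phi, \tag{S4}
$$

where, for each component,

$$
\big(\eta,(H-\mu)\eta\big)=2\pi\rho^s\Big\{\langle u'^2\rangle-4L^2\operatorname{Var}u+\big\langle[v'+2L(u-\langle u\rangle)]^2\big\rangle\Big\}. \tag{S5}
$$

## S2. A sharp inequality on the circle

**Lemma 1.** *Let $c>4$. On a circle of length $2\pi$, let $r>0$ be continuous and let $f\ge0$ belong to $H^1$. Then*

$$
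c\langle f'^2\rangle+K(c)\frac{\langle r^3f^2\rangle}{\langle r\rangle\langle r^2\rangle}\ge\langle f^2\rangle. \tag{S6}
$$

*Proof.* By approximation we may take $f>0$. Put

$$
D=\frac{4(9-2c)_+^2}{27(c-4)},
$$

so that $2\sqrt K=2+D$.

*Step 1: eliminating $r$.* Rescale $r$ so that $\langle r\rangle\langle r^2\rangle=K$. Then $\langle r+r^2\rangle\ge2+D$. For $y>0$ define

$$
\Psi(y)=\max_{z>0}\big[z+z^2-2+(1-z^3)y^2\big].
$$

Pointwise, $(r^3-1)f^2\ge r+r^2-2-\Psi(f)$. Since (S6) is homogeneous in $f$, it suffices to prove

$$
c\langle f'^2\rangle-\langle\Psi(f)\rangle\ge-D \tag{S7}
$$

for one positive multiple of $f$.

*Step 2: the width of the well $\Psi$.* The maximizing $z$ is the unique positive solution of $y^2=(1+2z)/(3z^2)$. Substitution gives

$$
\Psi=\frac{(z-1)^2(z^2+4z+1)}{3z^2}=\frac{t(t+6)}3,\qquad t=z+\frac1z-2 .
$$

So $\Psi$ decreases from $\infty$ to $0$ on $(0,1]$ and increases to $\infty$ on $[1,\infty)$. The two solutions $y_\pm(e)$ of $\Psi(y)=e$ correspond to $z$ and $1/z$. Therefore

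$$
y_+^2+y_-^2=e+2,\qquad 9y_+^2y_-^2=9+2t .
$$

The width $W(e)=y_+-y_-$ thus satisfies

$$
W^2=e+2-\tfrac23\sqrt{9+2t}\ \ge\ e-\tfrac29t .
$$

Using $e=2t+t^2/3$ and minimizing over $t\ge0$, we obtain

$$
\frac c4W^2-e\ \ge\ \frac{c-4}{12}t^2-\frac{2(9-2c)}9t\ \ge\ -D. \tag{S8}
$$

*Step 3: proof of (S7).* The function $\lambda\mapsto\Psi(\lambda\max f)-\Psi(\lambda\min f)$ has a zero between $1/\max f$ and $1/\min f$. After rescaling $f$, we may therefore assume $\min f=y_-(h)$ and $\max f=y_+(h)$ for some $h\ge0$. A periodic function crosses its range at least twice, so

$$
\big\langle cf'^2+h-\Psi(f)\big\rangle\ge2\sqrt c\,\big\langle|f'|\sqrt{h-\Psi(f)}\big\rangle\ge\frac{2\sqrt c}\pi\int_{y_-(h)}^{y_+(h)}\sqrt{h-\Psi(y)}\,dy .
$$

By Fubini's theorem and (S8), the last expression equals

$$
\frac{\sqrt c}\pi\int_0^h\frac{W(e)\,de}{\sqrt{h-e}}\ \ge\ \frac2\pi\int_0^h\sqrt{\frac{(e-D)_+}{h-e}}\,de=(h-D)_+ .
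$$

Subtracting $h$ gives (S7). ∎

**Lemma 2.** *Let $\ell=0$, or $1\le\ell<n/4$. Let $w$ be given by (S3), with $r>0$ continuous and of period $2\pi/n$. Every $2\pi$-periodic real $u\in H^1$ satisfies*

$$
\langle u'^2\rangle+\Gamma_n(\ell)\langle wu^2\rangle\ge4\ell^2\operatorname{Var}u. \tag{S9}
$$

*Proof.* The case $\ell=0$ is trivial. Otherwise write $u=\sum_{m=0}^{n-1}U_m$, where $U_m$ contains the Fourier modes congruent to $m$ modulo $n$. No term of (S9) couples different $m$. For $m=0$ it is enough to use $\langle|U_0'|^2\rangle\ge n^2\operatorname{Var}U_0$.

For $m\ne0$, the mean of $U_m$ vanishes and $f=|U_m|$ has period $2\pi/n$. We claim that

$$
\langle|U_m'|^2\rangle\ge\langle f^2\rangle+(1-4/n^2)\langle f'^2\rangle. \tag{S10}
$$

If $f$ has a zero, this follows from $|U_m'|\ge|f'|$ and the Dirichlet inequality $\langle f'^2\rangle\ge(n^2/4)\langle f^2\rangle$.

If $f>0$, the winding number of $U_m$ is congruent to $m$ and so is nonzero. Cauchy–Schwarz applied to the phase gives

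$$
\langle|U_m'|^2\rangle\ge\langle f'^2\rangle+\langle f^{-2}\rangle^{-1}.
$$

Following Ref. [12], we combine this with the Exner–Harrell–Loss inequality [11],

$$
(4/n^2)\langle f'^2\rangle+\langle f^{-2}\rangle^{-1}\ge\langle f^2\rangle ,
$$

and obtain (S10). That inequality has a short proof, also found in Ref. [13]: with $\beta'=nf^{-2}/(2\langle f^{-2}\rangle)$, the function $fe^{i\beta}$ is antiperiodic over one cell, so its kinetic energy is at least $(n^2/4)\langle f^2\rangle$.

Now put $x=ns$ and $c=(n^2-4)/(4\ell^2-1)>4$. By (S10),

$$
\big\langle|U_m'|^2+(\Gamma_n(\ell)w-4\ell^2)f^2\big\rangle\ge(4\ell^2-1)\big\langle c(\partial_xf)^2+K(c)wf^2-f^2\big\rangle,
$$

which is nonnegative by Lemma 1. ∎

## S3. Existence, stability and absence of phase slips

*Existence.* By (4), $G$ is positive definite. Let $k_j=L_ja$, so that $|k_j|<\pi$. Minimize $E$ at fixed $N_j$ in the Bloch class $\psi_j(\phi+a)=e^{ik_j}\psi_j(\phi)$. Minimizing sequences are bounded in $H^1$, so compact embedding and weak lower semicontinuity give a minimizer. It solves $H_j\psi_j=\mu_j\psi_j$.

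If $L_j=0$, replace $\psi_j$ by $|\psi_j|$. This is again a minimizer, and it is positive by uniqueness for the linear differential equation.

If $L_j\ne0$, the constant Wronskian $\operatorname{Im}(\psi_j^*\partial_\phi\psi_j)$ is nonzero. Otherwise $\psi_j$ would be a multiple of a real function, which is impossible because $e^{ik_j}$ is not real. Hence $\psi_j$ has no zeros, and its phase gains $k_j+2\pi m$ per cell for some integer $m$. If $m\neq0$, multiplying the phase by $k_j/(k_j+2\pi m)$ would lower $E$ within the class. So $m=0$, and the winding number is $L_j$.

*Uniqueness.* Every current state lies in this Bloch class. For $\tilde\psi_j=\sqrt{\rho_j}\,\zeta$ in the class, the frequencies of $\zeta(s)$ lie in $L_j+n\mathbb Z$. When $n>2|L_j|$, the unique one of least modulus is $L_j$. By (S2), $\psi_j$ is then the nondegenerate lowest eigenfunction of $H_j$ in the class. By (S1), any current state is therefore the unique minimizer up to phases.

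*Stability.* Condition (4) gives $2G\ge\mathrm{diag}(\Gamma_j/\bar\rho_j)+\epsilon\,\mathbb 1$ for some $\epsilon>0$. Equations (S3)–(S5) and Lemma 2 imply

$$
Q\ge\epsilon\sum_j\int\rho_j^2u_j^2\,d\phi .
$$

Equations (S4) and (S5) also give $Q\ge C_1\sum_j\langle u_j'^2+v_j'^2\rangle-C_2\sum_j\langle u_j^2\rangle$ with $C_1>0$. A convex combination of the two bounds gives

$$
Q\ge C_3\sum_j\langle u_j^2+u_j'^2+v_j'^2\rangle,\qquad C_3>0. \tag{S11}
$$

This proves Theorem 1(a).

*Finite perturbations.* Write $\tilde\psi_j=\sqrt{\rho_j}\,\zeta_j$ and $|\zeta_j|^2=1+2u_j$. Suppose that $|2u_j|\le\delta$ and that $\zeta_j$ has winding number $L_j$. Dropping the index, Cauchy–Schwarz gives

$$
\langle|\zeta'|^2\rangle\ge\frac{\langle u'^2\rangle}{1+\delta}+\frac{L^2}{\langle|\zeta|^{-2}\rangle}.
$$

Moreover,

$$
\langle|\zeta|^2\rangle-\frac1{\langle|\zeta|^{-2}\rangle}=\min_{p\in\mathbb R}\Big\langle\frac{(|\zeta|^2-p)^2}{|\zeta|^2}\Big\rangle\le\frac{4\operatorname{Var}u}{1-\delta},
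$$

where the last step takes $p=1+2\langle u\rangle$.

Let $\lambda=(1+\delta)/(1-\delta)$. We insert these bounds in (S1)–(S3) and use (4) for the windings $\lambda L_j$:

$$
E[\tilde\psi]-E[\psi]\ge\sum_j2\pi\rho_j^s\Big[\frac{\langle u_j'^2\rangle}{1+\delta}-\frac{4L_j^2\operatorname{Var}u_j}{1-\delta}+\Gamma_n(\lambda|L_j|)\langle w_ju_j^2\rangle\Big].
$$

Apply (S9) with $\ell=\lambda|L_j|$, multiplied by $(1-\delta)/(1+\delta)^2<1$. It shows that each bracket is at least $2\delta\langle u_j'^2\rangle/(1+\delta)^2$.

Equality of atom numbers forces $u_j$ to vanish somewhere. Hence $\max|u_j|\le\frac12\int|u_j'|\,ds\le\pi\langle u_j'^2\rangle^{1/2}$, and

$$
E[\tilde\psi]-E[\psi]\ge\frac{\delta}{\pi(1+\delta)^2}\sum_j\rho_j^s\max|2u_j|^2. \tag{S12}
$$

Suppose there were a first time at which some $\max|2u_j|$ reached $\delta$. Up to that time the densities are positive, so the windings are unchanged. Then (S12) contradicts (5) and energy conservation. This proves Theorem 1(b). ∎

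## S4. Slow barrier ramps

Let the potentials be $\sigma V_j$, with $\sigma=\tau/T\in[0,1]$. Describe a state without zeros by $X=(\rho_j-\bar\rho_j,\vartheta_j)_{j=1,2}$, where $\vartheta_j$ is $\arg\psi_j-L_j\phi$ with its mean removed. These are mean-zero functions of $\phi$, and we use their $H^1$ norm.

Where the densities are positive, the energy $E_\sigma(X)$ is smooth. Up to a constant, $\partial_\sigma E_\sigma$ is the linear functional $\mathcal V(X)=\sum_j\int V_j(\rho_j-\bar\rho_j)\,d\phi$. The equations of motion read

$$
\omega(\dot X,Y)=dE_\sigma(X)Y\quad\text{for all }Y,\qquad\omega(X,Y)=\sum_j\int\big(X_{\rho_j}Y_{\vartheta_j}-X_{\vartheta_j}Y_{\rho_j}\big)d\phi .
$$

Theorem 1(a) gives a unique current state $X_\sigma$ for each $\sigma$, with $X_0=0$. Its Hessian is coercive by (S11). The implicit function theorem continues it to a smooth, locally unique branch of critical points. Local uniqueness makes this branch invariant under rotation by $a$, so it consists of current states. Thus $X_\sigma$ is smooth on $[0,1]$, and coercivity is uniform by compactness.

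Put $Y=\partial_\sigma X_\sigma$. Differentiating $dE_\sigma(X_\sigma)=0$ gives $d^2E_\sigma(Y,\cdot)=-\mathcal V$. Define

$$
Z=X-X_\sigma,\qquad \mathcal E=E_\sigma(X)-E_\sigma(X_\sigma),\qquad B=\omega(Z,Y).
$$

In a small neighborhood of $Z=0$ that does not depend on $T$, the quantity $\mathcal E$ is comparable to $\|Z\|^2$, and

$$
\dot{\mathcal E}=\mathcal V(Z)/T,\qquad\dot B=-\mathcal V(Z)+O(\|Z\|^2+\|Z\|/T).
$$

For a large fixed $C$, the function $F=\mathcal E+B/T+C/T^2$ is comparable to $\|Z\|^2+T^{-2}$. The terms $\mathcal V(Z)$ cancel in its derivative, so $|\dot F|\le C'F/T$. Since $Z(0)=0$, Gronwall's inequality gives $\|Z\|=O(1/T)$ for $\tau\le T$.

For large $T$, the solution therefore stays in the neighborhood throughout the ramp. Afterwards $\mathcal E$ is conserved, which keeps $\|Z\|=O(1/T)$ forever. The densities never vanish, and Theorem 1(c) follows. ∎

## S5. Optimality of the criterion

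Any smooth positive densities of period $a$, with phases $L_js_j$, form a current state for the necklace

$$
V_j=\frac{\partial_\phi^2\sqrt{\rho_j}}{\sqrt{\rho_j}}-\Big(\frac{L_j\rho_j^s}{\rho_j}\Big)^2-\sum_kG_{jk}\rho_k+\text{const}.
$$

Any smooth positive $r(s)$ of period $a$ arises in this way, up to normalization: scale it to $\langle r\rangle=1$, and set $\phi=\int r\,ds$ and $\rho=\bar\rho\,r/\langle r^2\rangle$. Whenever we specify a trial function $u_j$, we choose $v_j$ to cancel the last square in (S5).

*Proof of Theorem 2(a).* Let $M=\gamma-\mathrm{diag}(\Gamma_1,\Gamma_2)$, and choose $x$ with $x^TMx<0$. Take $u_j=x_j\cos(s_j)/\sqrt{\bar\rho_j}$. This conserves atom numbers because $n\ge2$.

If $L_j\ne0$, choose $\rho_j$ uniform. Then (S5) equals $-\pi\Gamma_jx_j^2$.

If $L_j=0$, choose densities of period $a/p$, with $p\to\infty$, that are constant except for narrow, deep notches. This can be done so that $\rho_j\to\bar\rho_j$ in $L^2$ and $\rho_j^s\to0$. Then $|s_j-\phi|\le a/p\to0$, and (S5) tends to zero.

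Altogether $Q\to\pi x^TMx<0$. ∎

For the other parts, label the components so that $|L_1|=L$, and take $\eta_2=0$. We may assume $n\ge2$, since a $2$-necklace is also a $1$-necklace.

For positive $f$ of period $a$, let $U=fe^{i\beta}$ with $\beta'=f^{-2}/\langle f^{-2}\rangle$. Since $U(s+a)=e^{ia}U(s)$, both $u_1=\operatorname{Re}U$ and $u_1=\operatorname{Im}U$ have mean zero and conserve $N_1$. Their values of $Q$ add up to $2\pi\rho_1^sq$, where

$$
q=\langle f'^2\rangle+\langle f^{-2}\rangle^{-1}-4L^2\langle f^2\rangle+\gamma_{11}\langle wf^2\rangle .
$$

It is enough to make $q$ negative.

*Proof of Theorem 2(b).* Take $f=1+\epsilon\cos ns$ and $r=1-\frac32\epsilon\cos ns$. To second order in $\epsilon$,

$$
\langle f'^2\rangle=\tfrac12n^2\epsilon^2,\qquad\langle f^{-2}\rangle^{-1}=\langle f^2\rangle-2\epsilon^2,\qquad\langle wf^2\rangle=\langle f^2\rangle-\tfrac94\epsilon^2 .
$$

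At $\gamma_{11}=4L^2-1$ this gives

$$
q=\tfrac12\epsilon^2\big(n^2-18L^2+\tfrac12\big)+O(\epsilon^3).
$$

Since $n^2\le18L^2-1$, we have $q<0$ for small $\epsilon$, and this persists when $\gamma_{11}$ is raised slightly. Now choose $G_{12}=0$, $\gamma_{22}>4L^2$ and $V_2=V_1$. Section S3 supplies the second component. The clean ring is stable, while this necklace of amplitude $O(\epsilon)$ has a saddle. ∎

*Proof of Theorem 2(c).* Take $f^2=\sin^2(ns/2)+\epsilon^2\cos^2(ns/2)$ with $0<\epsilon<1$. Elementary integrals give

$$
\langle f^{-2}\rangle=\frac1\epsilon,\qquad\langle f^{-4}\rangle=\frac{1+\epsilon^2}{2\epsilon^3},\qquad\langle f'^2\rangle=\frac{n^2}4\big(\langle f^2\rangle-\epsilon\big).
$$

Let $A=\langle1/f\rangle^{1/3}$, which diverges as $\epsilon\to0$, and choose $r=1/f+A\epsilon/f^2$. Then

$$
\langle r\rangle\ge A^3,\qquad\langle r^2\rangle\ge\frac{A^2}{2\epsilon},\qquad\langle r^3f^2\rangle\le4\big(A^3+A^3\epsilon^3\langle f^{-4}\rangle\big)\le8A^3 .
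$$

Hence $\langle wf^2\rangle\le16\epsilon/A^2$. For $n\le4L$,

$$
q\le\epsilon\Big[-(4L^2-1)+\frac{16|\gamma_{11}|}{A^2}\Big],
$$

which is negative for small $\epsilon$. ∎

## S6. Tall barriers

We prove Theorem 2(d). A periodic sum of Gaussians meets its hypothesis. By Jacobi's product formula, such a sum is a function of $\cos n\phi$ with positive derivative.

Shift $b$ and $\phi$ so that the minima are $b(0)=b(a)=0$. Complex conjugation of one component preserves $E$, so we may take $L_1=L>0$. Write $\psi_1=\sqrt{\rho_1}e^{i\theta}$ with $\theta(0)=0$, and put

$$
k=La>\frac\pi2,\qquad J=L\rho_1^s,\qquad H_0=-\partial_\phi^2+V_0b,\qquad\Lambda=\sqrt{\tfrac12V_0\,\partial_\phi^2b(0)} .
$$

We use two standard consequences of the harmonic approximation as $V_0\to\infty$ [14]:

- A normalized cut-off Gaussian $\chi$ in one well has $(\chi,H_0\chi)=(1+o(1))\Lambda$ and $\max\chi^2=O(\Lambda^{1/2})$.
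- The lowest Dirichlet eigenvalue of $H_0$ on $(0,a)$ is $(3+o(1))\Lambda$, the ground-state energy of a half oscillator.

The mean field $H_1-H_0$ has $L^1$ norm at most $|G_{11}|N_1+|G_{12}|N_2$. Therefore $(\chi,H_1\chi)=(1+o(1))\Lambda$. For $y$ vanishing at $0$ and $a$, the bound $\max|y|^2\le2\|y\|_2\|\partial_\phi y\|_2$ likewise gives

$$
(y,H_1y)\ge(1-o(1))(y,H_0y)\ge(3-o(1))\Lambda\|y\|_2^2. \tag{S13}
$$

These estimates are uniform over current states. In both cases below, $\eta_2=0$.

*Case $k\ge\pi$.* The function $y=\sqrt{\rho_1}\sin\theta$ solves $H_1y=\mu_1y$. It vanishes at $0$ and at a point of $(0,a]$. Cutting it off there and using (S13) gives $\mu_1\ge(3-o(1))\Lambda$. Take $\eta_1=e^{i\alpha}\chi$, with $\alpha$ chosen so that $\operatorname{Re}(\psi_1,\eta_1)=0$. Then

$$
Q\le-(2-o(1))\Lambda+O(\Lambda^{1/2})<0 .
$$

*Case $\pi/2<k<\pi$.* Here $n>2L$, so $\mu_1$ is the lowest Bloch eigenvalue of $H_1$ (Sec. S3). Using $\chi$ as a trial function gives $\mu_1\le(1+o(1))\Lambda$.

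Since $\max\rho_1\le C(1+\|\partial_\phi\psi_1\|_2)$, it follows that $(\psi_1,H_0\psi_1)=O(\Lambda)$. Thus $\int b\rho_1\,d\phi\to0$. The inequality $(\int\sqrt b)^2\le\int b\rho_1\int\rho_1^{-1}$ then shows that $J\to0$.

For large $V_0$, (S13) also gives $H_1-\mu_1\ge-\frac12\partial_\phi^2$ with Dirichlet conditions on $(0,a)$. The diagonal of its Green function is therefore at most $a/2$. The solutions $\sqrt{\rho_1}\sin\theta$ and $\sqrt{\rho_1}\sin(k-\theta)$ have Wronskian $J\sin k$, so this bound reads

$$
\frac{\rho_1\sin\theta\,\sin(k-\theta)}{J\sin k}\le\frac a2 .
$$

Hence $u_*=2\sin\theta\sin(k-\theta)=\cos(2\theta-k)-\cos k$ satisfies $0\le\rho_1u_*\le aJ$.

Let $u_1$ equal $u_*$ on one cell, its negative translate on the next, and zero elsewhere. It has mean zero and conserves $N_1$. Since $-\partial_\theta^2u_*-4u_*=4\cos k$,

$$
Q=2J\int_0^k\big[(\partial_\theta u_*)^2-4u_*^2\big]d\theta+O(J^2)=8J\cos k\,(\sin k-k\cos k)+O(J^2).
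$$

This is negative for large $V_0$, because $\cos k<0$ and $J\to0$. ∎

## S7. Manakov symmetry and Rabi coupling

*Proof of Theorem 3(a).* Here $H_1=H_2$ is a real operator. The component with $L_2=0$ carries no current, so we may take $\psi_2>0$. It is then the nondegenerate ground state. Hence $\mu_1>\mu_2$ and $(\psi_1,\psi_2)=0$. Take

$$
\eta_1=e^{i\alpha}\psi_2,\qquad\eta_2=-\operatorname{Re}(e^{-i\alpha}\psi_1).
$$

To first order this conserves both atom numbers and the total density. The interaction term in (S4) vanishes, leaving

$$
Q=(\mu_1-\mu_2)\big(\|\eta_2\|_2^2-N_2\big).
$$

Its average over $\alpha$ is $(\mu_1-\mu_2)(N_1/2-N_2)<0$. ∎

*Proof of Theorem 3(b).* After changing the sign of $\psi_2$ if necessary, the Rabi energy is

$$
|\Omega|\int|\psi_1-\psi_2|^2d\phi-|\Omega|(N_1+N_2).
$$

Let $\psi$ be the one-component current state with coupling $G_{11}+G_{12}>0$, constructed as in Sec. S3, with $H\psi=\mu\psi$. Then $(\psi,\psi)$ is stationary. With $\eta_\pm=(\eta_1\pm\eta_2)/\sqrt2$ and $\gamma_\pm=\gamma_{11}\pm\gamma_{12}$, its second variation is

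$$
Q=Q_{\gamma_+}[\eta_+]+Q_{\gamma_-}[\eta_-]+2|\Omega|\,\|\eta_-\|_2^2,
$$

where

$$
Q_\gamma[\eta]=\big(\eta,(H-\mu)\eta\big)+\frac\gamma{\bar\rho}\int(\operatorname{Re}\psi^*\eta)^2d\phi .
$$

Put $\Gamma=\Gamma_n(L)$. Lemma 2 gives $Q_\Gamma\ge0$. Since $\gamma_+>\Gamma$, the form $Q_{\gamma_+}$ is positive apart from the overall phase.

Let $\chi_0>0$ be the ground state of $H$, which has period $a$, and let $e_0$ be its energy. The trial function $e^{iL\phi}\chi_0$ lies in the Bloch class of $\psi$, so $\mu\le e_0+L^2$. Thus $Q_0[\eta]\ge-L^2\|\eta\|_2^2$. Since $Q_\gamma$ is affine and nondecreasing in $\gamma$, and $\gamma_-\ge0$,

$$
Q_{\gamma_-}[\eta]\ge-L^2\,(1-\gamma_-/\Gamma)_+\,\|\eta\|_2^2 .
$$

Condition (6) therefore makes the $\eta_-$ part of $Q$ positive.

At the Manakov point on the clean ring, $\eta_+=0$ with constant $\eta_-$ gives $Q=(2|\Omega|-L^2)\|\eta_-\|_2^2$. The threshold there cannot be lowered. ∎
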